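\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\hh}{\mathsf h}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mahler's problem for orbits of rational maps]{Mahler's problem and the Subspace Theorem with targets moving in orbits of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J87; Secondary 11J68, 11J81, 37P05}
\keywords{Moving targets, Pisot number, arithmetic dynamics, Vojta's inequality, Mills' constant}

\begin{abstract}
Let $x$ run through the orbit of an algebraic number under a rational map $f$ with algebraic coefficients and degree at least $2$, and let $\delta,\beta$ be algebraic. Starting from Vojta's height inequality, a proof of which was recently given in a preprint of OpenAI, we show that
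$$0<|\delta qx+\beta-p|<H(x)^{-\eps}q^{-1-\eps}$$
has finitely many solutions $(x,q,p)$. This holds for every rational map without exceptional points and every polynomial without a finite preperiodic critical point. For orbits defined over $\Q$ it holds for every polynomial other than the power and Chebyshev maps, for which it can fail. Thus Pisot numbers have no counterpart for these maps. More generally, we treat linear forms in any number of variables whose coefficients depend on several orbits, and no exceptional subspaces occur. As applications, the length of the continued fraction of a rational orbit with unbounded denominators tends to infinity, and the analogue of Mills' constant for $z^3+1$ is transcendental.
\end{abstract}
\maketitle

\section{Introduction}

We write $\|x\|$ for the distance from $x$ to $\Z$, and $H$ for the absolute Weil height.

Mahler \cite{mahler} proved that $\|\alpha^n\|$ cannot be exponentially small infinitely often if $\alpha>1$ is rational and not an integer, and he asked what happens for algebraic $\alpha$. Corvaja and Zannier \cite{CZ} showed that the only exceptions are roots of Pisot numbers. Their tool is a lower bound for $|\delta qu-p|$ in which the target $u$ moves in a finitely generated multiplicative group. Kulkarni, Mavraki and Nguyen \cite{KMN} went on to linear recurrences, and Kumar \cite{kumar} to the inhomogeneous form $\delta qu+\beta-p$.

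Several applications of these results concern the sequence $\alpha^{d^n}$, which is the orbit of $\alpha$ under $z\mapsto z^d$. Examples are the work on growth constants of polynomial recursions \cite{WZ,dub} and on Mills' constant \cite{saito}. This suggests asking Mahler's question for the orbits of an arbitrary rational map. The methods just mentioned do not apply, because they need targets built from $S$-units. The moving target theorems of Vojta \cite{V96} and Ru--Vojta \cite{RV} need targets of negligible height compared with the approximations. Silverman's theorem \cite{sil} bounds the distance from an orbit to a fixed algebraic number, but not to the nearest integer.

We answer the question for the maps listed below, and find that no exceptions of Pisot type exist. Write $f^n$ for the $n$-th iterate of $f$. A point is \emph{exceptional} for $f$ if it lies in a finite set $\Sigma\subset\PP^1$ with $f^{-1}(\Sigma)=\Sigma$. Such points exist only when $f^2$ is conjugate to a polynomial. For $x=(x_1,\dots,x_r)$ put $H(x)=\prod H(x_i)$.

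\emph{All results of this paper rest on Vojta's inequality}, stated as Theorem \ref{vojta}. It was conjectured in \cite{V87}, and a proof appears in the recent preprint \cite{OAI}. We use only its classical statement, and we have not checked that proof.

\begin{theorem}\label{main}
Let $f_1,\dots,f_r\in\Qb(z)$ have degree at least $2$, and let $\OO_i$ be the orbit of $a_i\in\Qb$ under $f_i$. Let $G_1,\dots,G_m\in\Qb(X_1,\dots,X_r)$. Assume one of the following.
\begin{itemize}
\item[(a)] No $f_i$ has an exceptional point.
\item[(b)] All $f_i$ and $G_l$ are polynomials, and for each $i$ no zero of $f_i'$ is preperiodic under $f_i$.
\item[(c)] We have $r=1$, $f_1\in\Q[z]$ and $a_1\in\Q$, the $G_l$ are polynomials, and $f_1$ is not conjugate over $\Qb$ to a power of $z$ or to $\pm$ a Chebyshev polynomial.
\end{itemize}
Then for every $\eps>0$ the inequality
\begin{equation}\label{ineq}
0<|q_1G_1(x)+\dots+q_mG_m(x)-p|<H(x)^{-\eps}\prod_{l=1}^m\max(1,|q_l|)^{-1-\eps}
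\end{equation}
has only finitely many solutions $(x,q_1,\dots,q_m,p)$ in $\OO_1\times\dots\times\OO_r\times\Z^{m+1}$.
\end{theorem}

Points with an infinite coordinate, or at which the denominator of some $G_l$ vanishes, are disregarded. Taking $G_1=\delta X_1$, $G_2=\beta$ and $q_2=1$ gives the inequality of the abstract. By Dirichlet's theorem the exponent $1$ of $|q_l|$ cannot be lowered. Both exclusions in (c) are needed: the orbit of $2$ under $z^{2}$ is integral, but the orbit of $1/2$ tends to $0$ as fast as $1/H(x)$, and the orbit of $5/2$ under $z^2-2$ is $2^{2^n}+2^{-2^n}$. We leave open the polynomials with a finite preperiodic critical point outside case (c).

The case $q=1$ gives a transcendence criterion like that of \cite{kumar}, with no condition on the algebraic number $\beta$.

\begin{theorem}\label{trans}
Let $f\in\Qb(z)$ of degree $d\ge2$ be as in \textup{(a)} or \textup{(b)}. Let $\lambda,\beta\in\Qb$, $\alpha\in\mathbb C$ and $\eps>0$. If $0<\|\lambda f^n(\alpha)+\beta\|<\exp(-\eps d^n)$ for infinitely many $n$, then $\alpha$ is transcendental.
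\end{theorem}

Mills' constant \cite{mills} is the least $\xi>1$ such that $\lfloor\xi^{3^n}\rfloor$ is prime for all $n\ge1$. Saito \cite{saito} proved that it is transcendental or a root of a cubic Pisot number. We cannot exclude the second alternative, but it disappears when $z^3$ is replaced by $z^3+1$.

\begin{theorem}\label{millsthm}
Let $f(z)=z^d+1$ with $d\ge3$. There is a least real $\alpha\ge2$ such that $\lfloor f^n(\alpha)\rfloor$ is prime for all $n\ge0$, and it is transcendental.
\end{theorem}

Mend\`es France asked whether the length of the continued fraction of $(a/b)^n$ tends to infinity, and Pourchet proved that it does; see \cite{CZ}. Here is the version for orbits.

\begin{theorem}\label{cf}
Let $f\in\Q(z)$ and $a\in\Q$ be as in \textup{(a)} or \textup{(c)}. If the denominators of the numbers $f^n(a)$ are unbounded, then the length of the continued fraction of $f^n(a)$ tends to infinity.
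\end{theorem}

Vojta's inequality by itself only places the solutions of \eqref{ineq} on an unknown subvariety. For instance, $p$ might be an algebraic function of the conjugates of $x$, as it is for powers of a Pisot number. Most of our work goes into determining these algebraic functions and showing that none of them produces a small value.

\section{Preliminaries}

Let $K\subset\mathbb C$ be a Galois number field containing $\sqrt{-1}$. Normalize its absolute values so that the product formula holds and $h(z)=\log H(z)=\sum_v\log^+|z|_v$. For each $v\mid\infty$ fix $\sigma_v\in\operatorname{Gal}(K/\Q)$ with $|\sigma_vz|_v=|z|^{2/[K:\Q]}$. Let $S$ be a finite set of places containing the archimedean ones. For a divisor $D$ with Weil functions $\lambda_{D,v}$, write $m_S(D,\cdot)=\sum_{v\in S}\lambda_{D,v}$ and $N_S(D,\cdot)=\sum_{v\notin S}\lambda_{D,v}$.

\begin{theorem}[Vojta's inequality; {\cite[Conjecture 3.4.3]{V87}, \cite{OAI}}]\label{vojta}
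Let $X$ be a smooth projective variety over $K$, let $D$ be a reduced simple normal crossings divisor on $X$, possibly zero, and let $A$ be ample. For every $\eta>0$ there is a proper closed subset $Z\subset X$ such that
$$m_S(D,P)+h_{K_X}(P)\le\eta\,h_A(P)+O(1)\qquad(P\in X(K)\setminus Z).$$
\end{theorem}

We apply this to sequences. Fix positive numbers $T_\nu\to\infty$ and a non-principal ultrafilter on the indices $\nu$. Limits are taken along the ultrafilter, assertions about sequences are meant for almost all $\nu$, and $\nu$ is usually omitted. Let $L$ be the field of sequences $z=(z_\nu)$ in $K$ with $h(z_\nu)=O(T_\nu)$, modulo equality for almost all $\nu$. It contains $K$, and $\operatorname{Gal}(K/\Q)$ acts on it. For $z\in L$ put
\begin{gather*}
\hh(z)=\lim\frac{h(z)}T,\qquad N(z)=\lim\frac1T\sum_{v\notin S}\log^+|z|_v,\\
\ell(z)=\lim\frac{\log|z|}T,\qquad \ell_v(z)=\lim\frac{\log|z|_v}T .
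\end{gather*}
The usual height inequalities show that $k=\{z:\hh(z)=0\}$ is a field, algebraically closed in $L$. Each $-\ell_v$ is a valuation trivial on $k$, even for archimedean $v$. The set $\{z:N(z)=0\}$ is a $k$-algebra, integrally closed in $L$. For $z\ne0$ we have
\begin{equation}\label{pf}
\sum_{v\mid\infty}\ell_v(\sigma_vz)=\ell(z),\qquad \sum_{v\in S}\ell_v(z)\ge-N(z).
\end{equation}

Let $X$ be a smooth projective model of a subfield of $L$ finitely generated over $K$. The inclusion $K(X)\subset L$ defines points $P_\nu\in X(K)$ of height $O(T)$, almost all of which avoid any given proper closed subset. Theorem \ref{vojta} therefore gives
\begin{equation}\label{V}
m_S(D,P)+h_{K_X}(P)\le o(T).
\end{equation}
If the subfield lies in $k$, all heights of $P$ are $o(T)$.

Call a field $\CC$ with $K\subset\CC\subset L$ \emph{negligible} if, for every $\eta>0$, each finite subset of $\CC$ is algebraic over $K(b)$ for some tuple $b$ in $\CC$ which is algebraically independent over $K$ and satisfies $\sum\hh(b_i)<\eta$. The field $k$ is negligible.

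The use of $k$, and of a logarithmic Jacobian inequality over it, comes from \cite{OAI}; we follow the account in \cite[Section 4]{HJ}. Bounds for logarithmic derivatives are derived in this way in \cite{HJ} and \cite{torus}. We need a variant over any negligible field.

\begin{lemma}\label{jac}
Let $\CC$ be negligible, and let $F\subset L$ have transcendence degree $s\ge1$ over $\CC$. Let $D_1,\dots,D_s\colon F\to L$ be $\CC$-derivations, and put $J(g)=\det(D_ig_j)$ for $g\in F^s$. For each $v\in S$ let $g_v\in F^s$ satisfy $J(g_v)\ne0$. Let $U\subset F^s$ be a finite set on which $J$ is not identically zero. Then
$$\sum_{v\in S}\ell_v\Bigl(\frac{J(g_v)}{g_{v,1}\cdots g_{v,s}}\Bigr)+\lim\frac1T\sum_{v\notin S}\log\max_{u\in U}\frac{|J(u)|_v}{\prod_j\max(1,|u_j|_v)^2}\le0 .$$
\end{lemma}

\begin{proof}
Fix $u^0\in U$ with $J(u^0)\ne0$. It is a transcendence basis of $F$ over $\CC$. By the product formula we may rescale $D_1$ so that $J(u^0)=1$. Given $\eta>0$, choose $b$ as in the definition, such that all entries of the $g_v$ and of the $u\in U$ are algebraic over $K(b,u^0)$. Take a smooth projective model $X$ of the field generated over $K$ by $b$ and these entries. We may assume that all of them define morphisms to $\PP^1$, and that the zeros and poles of the $b_i$ and $g_{v,j}$ lie in a simple normal crossings divisor $D$.

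Write $db=\bigwedge db_i$, and similarly for other tuples. Put $\omega=db\wedge du^0$. The chain rule gives $db\wedge dg=J(g)\omega$ for each of our tuples $g$. Fix an adelic metric on $K_X$. The form $d\log b\wedge d\log g_v$ is a global section of $K_X+D$. Hence at the point $P$, for $v\in S$,
$$\log\Bigl|\frac{J(g_v)}{g_{v,1}\cdots g_{v,s}}\Bigr|_v\le\lambda_{D,v}-\log\|\omega\|_v+\sum_i\log^+|b_i|_v+O(1).$$
The form $db\wedge du$ is the pull-back of the coordinate volume form on a power of $\PP^1$. Hence for $v\notin S$,
$$\log\frac{|J(u)|_v}{\prod_j\max(1,|u_j|_v)^2}\le-\log\|\omega\|_v+2\sum_i\log^+|b_i|_v+c_v,$$
where the constants $c_v$ vanish for all but finitely many $v$. Since $-\sum_v\log\|\omega\|_v=h_{K_X}(P)+O(1)$, inequality \eqref{V} bounds the expression in the lemma by $2\eta$.
\end{proof}

\begin{lemma}\label{der}
Let $y_1,\dots,y_t\in L$ be algebraically independent over $k$, let $z\in L^\times$ be algebraic over $k(y)$, and let $\partial_i=\partial/\partial y_i$. Then
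\begin{equation}\label{d1}
\ell_v(y_i\partial_iz)\le\ell_v(z)+2\sum_j\hh(y_j)\qquad(v\in S).
\end{equation}
If the $y_j$ are sequences of $S$-integers, then
\begin{equation}\label{d2}
N(\partial_iz)\le2N(z)+\sum_j\hh(y_j).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\partial_iz\ne0$. Let $y^*$ be $y$ with $y_i$ replaced by $z$. Apply Lemma \ref{jac} over $k$ with $D_j=\partial_j$, so that $J(y)=1$ and $J(y^*)=\partial_iz$. For \eqref{d1} use $y^*$ at $v$, use $y$ at the other places of $S$, and take $U=\{y\}$. For \eqref{d2} use $y$ at all places of $S$ and take $U=\{y,y^*\}$.
\end{proof}

The next fact is standard; compare \cite{sil}.

\begin{lemma}\label{ram}
Let $f$ be a rational map of degree $d\ge2$ in characteristic zero. The local degree of $f^j$ at a non-exceptional point is at most $d^j(1-1/d)^{\lfloor j/3\rfloor}$.
\end{lemma}

\begin{proof}
At most two points are totally ramified. If $c$, $f(c)$ and $f^2(c)$ all are, then $c$ maps into a cycle $\Sigma$ of totally ramified points. Then $f^{-1}(\Sigma)=\Sigma$ and $c$ is exceptional. So among three consecutive points of a non-exceptional orbit, one has local degree at most $d-1$.
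\end{proof}

\section{Key lemmas for the proof of Theorem \ref{main}}

Assume the hypotheses of Theorem \ref{main}. Let $K$ contain the $a_i$ and the coefficients of the $f_i$ and $G_l$. Choose $S$ stable under conjugation and such that all these numbers are $S$-integers.

Consider a sequence of points of $\OO_1\times\dots\times\OO_r$ of logarithmic height $O(T)$. Its coordinates and their Galois conjugates form a finite subset $\mathcal X$ of $L$. Each element of $\mathcal X$ runs through an orbit of a map satisfying the same hypothesis. Let $\CC$ be the algebraic closure of $k(\mathcal X)$ in $L$. Put
$$R=\CC\ \text{ in case (a)},\qquad R=k[\mathcal X]\ \text{ in cases (b) and (c)}.$$
Both $\CC$ and $R$ are stable under $\operatorname{Gal}(K/\Q)$.

Within this section we renumber so that $x_1,\dots,x_t\in\mathcal X$ is a transcendence basis of $\CC$ over $k$, with $x_i=f_i^{n_i}(a_i)$ and $d_i=\deg f_i$. In case (c) we have $t\le1$. Since $\hh(x_i)>0$, the index $n_i$ tends to infinity. So for each fixed $j\ge0$ the element $x_{i,j}=f_i^{n_i-j}(a_i)$ of $\CC$ is defined, and
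\begin{equation}\label{back}
x_i=f_i^j(x_{i,j}),\qquad\hh(x_{i,j})=d_i^{-j}\hh(x_i).
\end{equation}
We call any tuple $y=(x_{1,j_1},\dots,x_{t,j_t})$ a \emph{level}. Every level is a transcendence basis of $\CC$ over $k$. By \eqref{back}, the field $\CC$ is negligible, although it contains elements of large height.

The first lemma takes the place of the Subspace Theorem.

\begin{lemma}\label{gap}
Let $\xi\in L^{n+1}$ be a sequence of primitive vectors in $\Z^{n+1}$. Let $M_0,\dots,M_n$ be linearly independent linear forms with real coefficients in $\CC$, let $B_0,\dots,B_n$ be sequences of positive numbers, and put $|\eta|_*=\max_l|M_l(\eta)|/B_l$. Suppose that, for some fixed $\kappa>0$, every $\eta\in\Z^{n+1}$ not proportional to $\xi$ satisfies $|\eta|_*\ge e^{\kappa T}|\xi|_*$. Then the ratios of the coordinates of $\xi$ lie in $\CC$.
\end{lemma}

\begin{proof}
Say $\xi_0\ne0$. Put $\xi'=\xi/\xi_0$ and $F=\CC(\xi')$. As $\CC$ is algebraically closed in $L$, it suffices to rule out that $F$ has transcendence degree $s\ge1$ over $\CC$.

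For a $\CC$-derivation $D\colon F\to L$ put $\tau(D)=\xi_0^2\,\xi'\wedge D\xi'\in\bigwedge^2L^{n+1}$. The map $\tau$ is injective and $L$-linear. For linear forms $M,M'$ over $\CC$ with $M(\xi)\ne0$ we have
\begin{equation}\label{quot}
D\Bigl(\frac{M'(\xi)}{M(\xi)}\Bigr)=\frac{(M\wedge M')(\tau(D))}{M(\xi)^2}.
\end{equation}
Since $\tau(\sigma D\sigma^{-1})=\sigma\tau(D)$, the image of $\tau$ is Galois stable. It is therefore spanned by a sequence of rational subspaces of dimension $s$ and logarithmic height $O(T)$. Let $\Lambda$ be the lattice of integer points of this subspace. It has a basis of logarithmic height $O(T)$, which we write as $\tau(D_1),\dots,\tau(D_s)$. The $D_i$ commute with the Galois action. We apply Lemma \ref{jac} to them, with the set of archimedean places in the role of $S$.

Let $U$ consist of all $s$-tuples of ratios $\xi_l/\xi_i$. At a finite place $v$ choose $i$ with $|\xi_i|_v=1$. Every $\tau\in\Lambda$ satisfies $\xi\wedge\tau=0$, so $\xi_i\tau_{ll'}=\xi_l\tau_{il'}-\xi_{l'}\tau_{il}$. A basis of $\Lambda$ stays independent modulo $v$, so some $s\times s$ minor formed from its coordinates $\tau_{il}$ is a unit at $v$. By \eqref{quot}, some $v$-integral $u\in U$ has $|J(u)|_v=1$. Thus the finite places contribute at least $0$ in Lemma \ref{jac}.

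Number the forms so that $|\xi|_*=|M_0(\xi)|/B_0$. Since $\xi$ is primitive, each non-zero $\tau\in\Lambda$ equals $\xi\wedge\eta$ for an integer vector $\eta$ not proportional to $\xi$. With the real number $c=M_0(\eta)/M_0(\xi)$ we have
$$\tau_l^*:=\frac{(M_0\wedge M_l)(\tau)}{M_0(\xi)B_l|\xi|_*}=\frac{M_l(\eta-c\xi)}{B_l|\xi|_*}\qquad(1\le l\le n).$$
Comparing $c$ with the nearest integer gives $\max_l|\tau_l^*|\ge e^{\kappa T}-1$. By Minkowski's theorem, some $s\times s$ minor of the matrix $(\tau(D_i)_l^*)$ has absolute value $\gg e^{s\kappa T}$. Let $g$ be the tuple of the functions $M_l(\xi)/M_0(\xi)$ for the $s$ columns $l$ of this minor. By \eqref{quot} and $|M_l(\xi)|\le B_l|\xi|_*$, we have $J(g)\ne0$ and
$$\ell\bigl(J(g)/(g_1\cdots g_s)\bigr)\ge s\kappa.$$
Take $g_v=\sigma_vg$ for $v\mid\infty$. By \eqref{pf} the archimedean places contribute at least $s\kappa>0$, contradicting Lemma \ref{jac}.
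\end{proof}

We now determine the structure of $\CC$, starting with the places in $S$.

\begin{lemma}\label{gauss}
Let $y$ be a level and $v\in S$. The restriction of $\ell_v$ to $k(y_i)$ is trivial, unless $f_i$ is a polynomial and $\ell_v(y_i)>0$. Moreover
\begin{equation}\label{euler}
\ell_v\Bigl(y_i\frac{\partial z}{\partial y_i}\Bigr)\le\ell_v(z)\qquad(z\in\CC),
\end{equation}
and $\ell_v(A)\ge0$ for every non-zero $A\in k[y]$. In case \textup{(a)}, $\ell_v$ is trivial on $\CC$.
\end{lemma}

\begin{proof}
Let $y'$ be the level with $y_i=f_i^j(y_i')$ for all $i$. Suppose that $\ell_v$ is non-trivial on $k(y_i)$. It then equals $-\kappa\operatorname{ord}_{\mathfrak p}$ there, for a closed point $\mathfrak p$ of $\PP^1_k$ and some $\kappa>0$. On $k(y_i')$ it equals $-(\kappa/e)\operatorname{ord}_{\mathfrak q}$, where $e$ is the local degree of $f_i^j$ at a point $\mathfrak q$ above $\mathfrak p$.

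If $\mathfrak q=\infty$, then $\kappa/e\le\hh(y_i')$. Otherwise apply \eqref{d1}, in the single variable $y_i'$, to the irreducible polynomial $\Pi$ defining $\mathfrak q$. This gives $\kappa/e=\ell_v(\Pi'/\Pi)\le3\hh(y_i')$. In both cases $\kappa\le3ed_i^{-j}\hh(y_i)$. Letting $j\to\infty$, Lemma \ref{ram} shows that $\mathfrak p$ is exceptional. In case (a) there is no exceptional point, and in cases (b) and (c) the only one is $\infty$. This proves the first assertion.

Consequently the factor in
$$y_i\frac{\partial}{\partial y_i}=\frac{f_i^j(y_i')}{y_i'\,(f_i^j)'(y_i')}\cdot y_i'\frac{\partial}{\partial y_i'}$$
has $\ell_v=0$. Applying \eqref{d1} at the level $y'$ and letting $j\to\infty$ gives \eqref{euler}.

Each monomial of $A$ is obtained from $A$ by applying a polynomial in the operators $y_i\partial/\partial y_i$ with rational coefficients. So $\ell_v(A)$ is the maximum of $\ell_v$ over the monomials of $A$, which is non-negative. In case (a) it is $0$. Then $\ell_v$ is trivial on $k(y)$, hence on its algebraic extension $\CC$.
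\end{proof}

For $A_0,\dots,A_n\in L$, not all zero, we measure common divisors outside $S$ by
$$\gamma(A_0,\dots,A_n)=\lim\frac1T\sum_{v\notin S}\log^+\frac1{\max_l|A_l|_v}.$$
Bounding such quantities by Vojta's inequality on a blow-up is an idea of Silverman \cite{sil2}. It was carried over to orbits by Huang \cite{huang} and Matsuzawa \cite{mat}. We need coefficients in $k$.

\begin{lemma}\label{gcd}
In case \textup{(b)}, let $y$ be a level and let $A_0,\dots,A_n\in k[y]$ have greatest common divisor $1$. Then $\gamma(A_0,\dots,A_n)=0$.
\end{lemma}

\begin{proof}
Say $A_0\ne0$. For a large number $M$ choose $e_i$ with $M\le d_i^{e_i}<d_iM$, and let $y'$ be the level with $y_i=f_i^{e_i}(y_i')$. Then $\sum\hh(y_i')=O(1/M)$. Regard the $A_l$ as polynomials in $y'$. The substitution is a finite map, so their common zero locus still has codimension at least $2$. In suitable formal coordinates the substitution raises each variable to a local degree of $f_i^{e_i}$. By Lemma \ref{ram}, the multiplicity of $A_0$ at every point of affine space is therefore at most some $\mu\ge1$ with $\mu=o(M)$.

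Let $B$ be a smooth projective model of the subfield of $k$ generated over $K$ by the coefficients, and let $X=B\times(\PP^1)^t$, with coordinates $y'$. There is a dense open $B^\circ\subset B$ such that the $A_l$ are regular on $X^\circ=B^\circ\times\mathbb A^t$ and the assertions on codimension and multiplicity hold there. Extend the ideal $(A_0,\dots,A_n)$ to $X$ and take a log resolution $Y\to X$. Write the pull-back of the ideal as $\sum b_EE$, and $K_{Y/X}=\sum a_EE$ with all $a_E\ge0$.

Suppose that $b_E>0$ and that the image of $E$ meets $X^\circ$. Then $E$ is contracted, so $a_E\ge1$. The log canonical threshold of $A_0$ is at least $1/\mu$ by \cite[Proposition 9.5.13]{laz}, so $b_E\le\mu(a_E+1)\le2\mu a_E$. Divisors lying over $X\setminus X^\circ$ have counting function $N_S=o(T)$ at $P$, because the $y_i'$ are $S$-integers and heights on $B$ are $o(T)$. Hence, by \eqref{V} on $Y$,
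$$\gamma(A_0,\dots,A_n)\le2\mu\lim\frac{h_{K_{Y/X}}(P)}T\le2\mu\lim\frac{h_{-K_X}(P)}T=4\mu\sum_i\hh(y_i').$$
The right side tends to $0$ as $M\to\infty$.
\end{proof}

The next lemma shows that $\CC$ contains nothing beyond rational functions.

\begin{lemma}\label{struct}
In cases \textup{(b)} and \textup{(c)}, every finite subset of $\CC$ lies in the fraction field of a polynomial ring $k[u_1,\dots,u_t]\subset\CC$ which contains $R$ and has these properties:
\begin{itemize}
\item[(i)] $\ell_v(A)\ge0$ for all non-zero $A\in k[u]$ and all $v\in S$;
\item[(ii)] $\gamma(A_0,\dots,A_n)=0$ whenever $A_0,\dots,A_n\in k[u]$ have greatest common divisor $1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $t=0$ then $\CC=k$ and there is nothing to prove. Let $t\ge1$.

\smallskip
\noindent{\bf Case (b).} We claim that every $z\in\CC$ with $N(z)=0$ lies in $k[y]$ for some level $y$. This suffices, by Lemmas \ref{gauss} and \ref{gcd}. Indeed $N$ vanishes on $\mathcal X$, every element of $\CC$ is a quotient of elements integral over $k[x_1,\dots,x_t]$, and the rings $k[y]$ form a directed family.

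Write $x=(x_1,\dots,x_t)$. Choose a non-zero $\Delta\in k[x]$ such that the minimal polynomial of $z$ has coefficients in $k[x,1/\Delta]$ and its discriminant is a unit there. Then $k[x,1/\Delta,z]$ is stable under all $\partial/\partial x_i$. Let $\Sigma_i$ be the finite set of $c\in\bar k$ such that $x_i-c$ divides $\Delta$. No zero of $f_i'$ is preperiodic, so we can fix $j$ such that
\begin{equation}\label{avoid}
f_i^n(c)\notin\Sigma_i\qquad\text{whenever }n>j\text{ and }f_i'(c)=0 .
\end{equation}
Let $y=(x_{1,j},\dots,x_{t,j})$. Fix $i$ and write $\partial=\partial/\partial y_i$.

We show by induction that $N(\partial^nz)=0$ for all $n$. Suppose this holds for $w=\partial^nz$. For some $b$ the element $\Delta^b\partial w$ lies in $k[y,z]$, so $N(\Delta^b\partial w)=0$. For $e\ge1$ let $y'=(x_{1,j+e},\dots,x_{t,j+e})$ and $\Pi=(f_i^e)'(y_i')$. Then $\partial/\partial y_i'=\Pi\,\partial$, and \eqref{d2} gives
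$$N(\Pi\,\partial w)\le\sum_l\hh(y_l').$$
The polynomials $\Pi$ and $\Delta$ are coprime in $k[y']$. For a common factor $y_i'-c'$ over $\bar k$ would give $f_i^{j+e}(c')\in\Sigma_i$, with one of $c',\dots,f_i^{e-1}(c')$ a zero of $f_i'$, contrary to \eqref{avoid}. So by Lemma \ref{gcd},
$$N(\partial w)\le N(\Pi\,\partial w)+N(\Delta^b\partial w)+\gamma(\Pi,\Delta^b)\le\sum_l\hh(y_l').$$
Letting $e\to\infty$ completes the induction.

The operator $y_i^n\partial^n$ is a polynomial in $y_i\partial$, so \eqref{euler} gives $\ell_v(\partial^nz)\le\ell_v(z)-n\ell_v(y_i)$ for $v\in S$. Also $\sum_{v\in S}\ell_v(y_i)=\hh(y_i)>0$, since all terms are non-negative and $N(y_i)=0$. If $\partial^nz\ne0$, then \eqref{pf} yields
$$0\le\sum_{v\in S}\ell_v(\partial^nz)\le\hh(z)-n\,\hh(y_i).$$
Hence $\partial^nz=0$ for large $n$. This holds for every $i$, and the common constants of the $\partial/\partial y_i$ in $\CC$ are the elements of $k$. So $z\in k[y]$.

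\smallskip
\noindent{\bf Case (c).} Let $F_j$ be the field generated over $k$ by $x_{1,j}$ and the given finite set. It is the function field of a smooth projective geometrically integral curve $Y_j$ over $k$. Let $g_j$ be its genus and $s_j\ge1$ the number of geometric poles of $x_1$ on it.

We claim that $2g_j-2+s_j\le0$. Descend $Y_j$ and $x_1$ to a finitely generated subfield of $k$. Take smooth projective models $X\to B$ such that $x_1$ is a morphism on $X$ whose reduced polar divisor $D$ has simple normal crossings. As $x_1$ is $S$-integral, $N_S(D,P)=O(1)$, and \eqref{V} gives $h_{K_X+D}(P)\le o(T)$. If the claim failed, $K_X+D$ would be ample on the generic fibre. Its sum with a suitable divisor from $B$ would then be big. This forces $\hh(x_1)=0$, which is false. So $g_j=0$ and $s_j\le2$.

The degree $[F_j:k(x_{1,j})]$ is non-increasing, so it equals a constant $n$ for $j\ge j_0$. Write $Y=Y_{j_0}$ and $y=x_{1,j_0}$. Over $\bar k$, the curve $Y_{j_0+e}$ is the normalized fibre product of $y\colon Y\to\PP^1$ and $f_1^e$.

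Suppose that $s_{j_0}=2$. Then $Y_{j_0+e}\to Y$ is a map of rational curves totally ramified over the two poles, so it is unramified elsewhere. Let $c$ be a finite point. By Abhyankar's lemma, every local degree of $f_1^e$ above $c$ divides every local degree of $y$ above $c$. Let $\rho(c)$ be the least common multiple of the former, over all $e$. Then $y^{-1}(c)$ has at most $n/\rho(c)$ points. The Riemann--Hurwitz formula for $y$ reads $\sum_{c\ne\infty}(n-\#y^{-1}(c))=n$, whence
$$\sum_{c\ne\infty}\bigl(1-1/\rho(c)\bigr)\le1 .$$
Thus $f_1$ is postcritically finite and its orbifold has non-negative Euler characteristic. Such a polynomial is conjugate to a power of $z$ or to $\pm$ a Chebyshev polynomial \cite[Section 9]{DH}, contrary to (c).

Hence $s_{j_0}=1$, so that $F_{j_0}=k(u)$ with $y\in k[u]$. This ring contains $R=k[x_1]$. By Lemma \ref{gauss}, $\ell_v$ is trivial on $k(u)$ or $\ell_v(u)>0$, which gives (i). Since $u$ is integral over $k[y]$, the function $N$ vanishes on $k[u]$, and (ii) follows from B\'ezout's identity.
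\end{proof}

\begin{lemma}\label{nosmall}
Let $\xi\in L^{n+1}$ be a sequence of integer vectors whose coordinate ratios lie in $\CC$. Let $M$ be a linear form with coefficients in $R$. If $M(\xi)\ne0$, then $\ell(M(\xi))\ge0$.
\end{lemma}

\begin{proof}
In case (a), $M(\xi)$ is a sequence of non-zero integers times an element of $\CC^\times$, and $\ell$ vanishes on $\CC^\times$ by Lemma \ref{gauss}.

In the other cases use Lemma \ref{struct} to write $\xi=cA$, where $c\in L^\times$ and $A=(A_0,\dots,A_n)$ has entries in $k[u]$ with greatest common divisor $1$. At every finite place $|c|_v\le1/\max_l|A_l|_v$. By (ii) we get $N(c)=0$, and by (i) we get $\ell_v(c)\le0$ for the finite $v\in S$. So \eqref{pf} gives $\sum_{v\mid\infty}\ell_v(c)\ge0$. Since $\xi$ is rational, $\sigma_v(M(\xi))=c\cdot(\sigma_vM)(A)$, and $(\sigma_vM)(A)$ is a non-zero element of $k[u]$. Therefore
$$\ell(M(\xi))=\sum_{v\mid\infty}\ell_v(c)+\sum_{v\mid\infty}\ell_v\bigl((\sigma_vM)(A)\bigr)\ge0 .\qedhere$$
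\end{proof}

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that \eqref{ineq} has infinitely many solutions. Put
$$Q_l=\max(1,|q_l|),\qquad T=\log H(x)+\sum_l\log Q_l,\qquad W=\frac{e^{-\eps T}}{Q_1\cdots Q_m}.$$
By Northcott's theorem there is a sequence of solutions with $T\to\infty$. We apply Sections 2 and 3 to this sequence. The elements $\theta_l=G_l(x)$ lie in $R$, and the form
$$M_0=\theta_1Z_1+\dots+\theta_mZ_m-Z_0$$
satisfies $0<|M_0(\mathbf q)|<W$ at $\mathbf q=(p,q_1,\dots,q_m)$. The real and imaginary parts of the $\theta_l$ lie in $R$. By passing to one of them, and replacing $p$ by $0$ in the second case, we may assume that the $\theta_l$ are real.

Put $M_l=Z_l$ and $B_l=Q_l$ for $l\ge1$, and $B_0=W$. Let $\lambda_1\le\dots\le\lambda_{m+1}$ be the successive minima of $\Z^{m+1}$ for the norm $\max_l|M_l|/B_l$. Let $e$ be the number of $i$ with $\lim(\log\lambda_i)/T\le0$. Since $\mathbf q$ has norm at most $1$, we have $e\ge1$, and $\mathbf q$ lies in the space $V$ spanned by vectors attaining the first $e$ minima. These vectors have entries $e^{O(T)}$. So a primitive integer generator $\xi$ of $\bigwedge^eV$ has coordinates in $L$.

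For $I\subset\{0,\dots,m\}$ with $\#I=e$, put $M_I=\bigwedge_{l\in I}M_l$ and $B_I=\prod_{l\in I}B_l$. For the norm $|\cdot|_*=\max_I|M_I|/B_I$ we have
\begin{equation}\label{xi}
|\xi|_*\ll\lambda_1\cdots\lambda_e\le \exp(o(T)).
\end{equation}
If $e\le m$, Mahler's theorem on compound bodies \cite[Chapter IV, Theorem 7A]{schmidt} shows that the second minimum of this norm is $\gg\lambda_1\cdots\lambda_{e-1}\lambda_{e+1}$. The implied constants depend only on $m$. By the choice of $e$, the ratio $\lambda_{e+1}/\lambda_e$ exceeds $\exp(\kappa T)$ for some $\kappa>0$. Lemma \ref{gap} now shows that the ratios of the coordinates of $\xi$ lie in $\CC$. This is trivially true also for $e=m+1$.

The form $M_0$ does not vanish on $V$, because $M_0(\mathbf q)\ne0$. So there is a set $I$ containing $0$ with $M_I(\xi)\ne0$. The coefficients of $M_I$ lie in $R$, and Lemma \ref{nosmall} gives $\ell(M_I(\xi))\ge0$. But $B_I\le WQ_1\cdots Q_m=\exp(-\eps T)$, so \eqref{xi} gives $\ell(M_I(\xi))\le-\eps$. This is a contradiction. \hfill$\Box$

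\bigskip
\noindent{\bf Proof of Theorem \ref{trans}.}
If $\alpha$ is algebraic, then $h(f^n(\alpha))\ll d^n$. Apply Theorem \ref{main} with $m=1$, $G_1=\lambda X_1+\beta$, $q_1=1$ and a smaller $\eps$. It shows that $f^n(\alpha)$ takes only finitely many values for the $n$ in question. Then the positive numbers $\|\lambda f^n(\alpha)+\beta\|$ cannot tend to $0$ along these $n$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{millsthm}.}
Let $\mathcal W$ be the set of $\alpha\ge2$ with the stated property. By Ingham's theorem \cite{ing}, $[X,X+X^{0.63}]$ contains a prime for all large $X$. Since $0.63d\le d-1.11$, every large prime $p$ admits a prime $p'\le f(p)+f(p)^{0.63}$ with $[p',p'+1]\subset[f(p),f(p+1))$. Iterating and intersecting the preimages of these intervals, as in \cite{mills}, we obtain $\beta_p\in\mathcal W$ with
$$0\le\beta_p-p\le\frac{f(p)^{0.63}+1}{dp^{d-1}}\ll p^{-0.11}.$$
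So $\mathcal W$ is non-empty. The integer part is continuous from the right, so $\mathcal W$ contains its infimum $\alpha$.

Put $p_n=\lfloor f^n(\alpha)\rfloor\ge2^{d^n}$ and let $n$ be large. Suppose that $\beta_{p_n}<f^n(\alpha)$. For $i\le n$ the integer $f^{n-i}(p_i)$ is at most $f^n(\alpha)$, hence at most $p_n\le\beta_{p_n}$. So the positive number $\alpha'$ with $f^n(\alpha')=\beta_{p_n}$ satisfies $p_i\le f^i(\alpha')<f^i(\alpha)$ for all $i\le n$. Then $\alpha'\in\mathcal W$ and $\alpha'<\alpha$, which is impossible. Hence $0\le f^n(\alpha)-p_n\ll p_n^{-0.11}$.

The difference is not $0$, since otherwise $p_{n+1}=p_n^d+1$ would be even. The only zero of $f'$ is $0$, and its orbit is infinite. So Theorem \ref{trans} shows that $\alpha$ is transcendental. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{cf}.}
Let $x=f^n(a)$ have denominator $b$. The orbit is infinite, so distinct $n$ give distinct $x$. There is $\kappa>0$ such that $b\ge H(x)^\kappa$ for large $n$. Indeed, in case (c) the orbit is unbounded at some prime, so $\log b\gg d^n\gg h(x)$ with $d=\deg f$. In case (a), Theorem \ref{main} with $G_1=1/X_1$ gives $|x|\le H(x)^{1/2}$ for large $n$.

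Let $p_i/q_i$, $0\le i\le s$, be the convergents of $x$, so that $q_0=1$ and $q_s=b$. For $i<s$ we have $0<|q_ix-p_i|\le1/q_{i+1}$. Given $\eps>0$, Theorem \ref{main} yields, for large $n$ and all $i<s$,
$$q_{i+1}\le H(x)^\eps q_i^{1+\eps}\le H(x)^{2\eps}q_i .$$
Hence $s\ge\kappa/(2\eps)$ for all large $n$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{CZ} P. Corvaja and U. Zannier, On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mend\`es France, \emph{Acta Math.} 193 (2004), 175--191.

\bibitem{DH} A. Douady and J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.

\bibitem{dub} A. Dubickas, Transcendency of some constants related to integer sequences of polynomial iterations, \emph{Ramanujan J.} 57 (2022), 569--581.

\bibitem{HJ} K. He and W. Jian, Effective noncancellation and positivity for simple linear recurrences, arXiv:2612.20630.

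\bibitem{huang} K. Huang, Generalized greatest common divisors for orbits under rational functions, \emph{Monatsh. Math.} 191 (2020), 103--123.

\bibitem{ing} A. E. Ingham, On the difference between consecutive primes, \emph{Quart. J. Math.} 8 (1937), 255--266.

\bibitem{KMN} A. Kulkarni, N. M. Mavraki and K. D. Nguyen, Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja--Zannier, \emph{Trans. Amer. Math. Soc.} 371 (2019), 3787--3804.

\bibitem{kumar} V. Kumar, On inhomogeneous extension of Thue-Roth's type inequality with moving targets, arXiv preprint, 2021.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{mahler} K. Mahler, On the fractional parts of the powers of a rational number (II), \emph{Mathematika} 4 (1957), 122--124.

\bibitem{mat} Y. Matsuzawa, Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics, arXiv preprint, 2020.

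\bibitem{mills} W. H. Mills, A prime-representing function, \emph{Bull. Amer. Math. Soc.} 53 (1947), 604.

\bibitem{OAI} OpenAI, preprint on Vojta's conjecture, version of 11 December 2026, as cited in \cite{HJ}.

\bibitem{RV} M. Ru and P. Vojta, Schmidt's subspace theorem with moving targets, \emph{Invent. Math.} 127 (1997), 51--65.

\bibitem{saito} K. Saito, Mills' constant is irrational, \emph{Mathematika} 71 (2025).

\bibitem{schmidt} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{sil} J. H. Silverman, Integer points, Diophantine approximation, and iteration of rational maps, \emph{Duke Math. J.} 71 (1993), 793--829.

\bibitem{sil2} J. H. Silverman, Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups, \emph{Monatsh. Math.} 145 (2005), 333--350.

\bibitem{V87} P. Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.

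\bibitem{V96} P. Vojta, Roth's theorem with moving targets, \emph{Amer. J. Math.} 118 (1996), 989--996.

\bibitem{WZ} S. Wagner and V. Ziegler, Irrationality of growth constants associated with polynomial recursions, \emph{J. Integer Seq.} 24 (2021), Article 21.1.6.

\bibitem{torus} \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, arXiv:2612.21341.

\end{thebibliography}
\end{document}
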